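\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\wpo}{\mathsf{WPO}}
\newcommand{\tw}{\mathcal{T}W}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Uniform Kruskal theorems and higher comprehension}
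\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is known that $\Pi^1_1$-comprehension is equivalent to a well ordering principle for dilators and to a uniform Kruskal theorem for recursive data types. We obtain characterizations of both kinds for $\Pi^1_2$-comprehension, by admitting data types that bind variables. Over $\aca$, this axiom is equivalent to the uniform Kruskal theorem for such data types, and also to the statement that a computable collapsing construction turns every $2$-ptyx into a dilator. Our first main result extends these equivalences to all finite types. At level~$n$, both principles are equivalent to strong $\Sigma^1_{n+1}$-dependent choice. Taken together, the levels have the same $\Pi^1_4$-consequences as full second order arithmetic. The proof is direct and does not involve ordinal analysis. Our second main result shows that the Kruskal theorem of level~$n$ becomes equivalent to $\Pi^1_{n+1}$-induction when it is restricted to data types that are strongly normal in the sense of Freund and Manca.
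\end{abstract}

\keywords{Uniform Kruskal theorem, Well ordering principle, $\Pi^1_2$-comprehension, Dilator, Ptyx, Reverse mathematics}
\subjclass[2020]{03B30, 03F15, 03F35, 06A07}

\maketitle

\section{Introduction}

The subject of this paper is the relation between set existence axioms and two kinds of statement about orders: well ordering principles and uniform versions of Kruskal's theorem. We show that both kinds reach $\Pi^1_2$-comprehension, and in fact every level of second order arithmetic, once the terms that they speak about are allowed to bind variables.

A well ordering principle asserts that some computable transformation of linear orders preserves well foundedness. In reverse mathematics (for which we refer to~\cite{simpson09}), the transformations $X\mapsto\omega^X$ and $X\mapsto\varphi_X(0)$ capture arithmetical comprehension and arithmetical transfinite recursion (see~\cite{girard87,marcone-montalban}). Principles of this form are $\Pi^1_2$-statements, and none of them can be equivalent to $\Pi^1_1$-comprehension. To get further, one quantifies over transformations. The appropriate ones are the dilators of J.-Y.~Girard~\cite{girard-pi2}, which are functors $D$ on well orders such that each element of $D(X)$ depends on a finite support in~$X$. A.~Freund~\cite{freund-equivalence,freund-computable} has proved that $\Pi^1_1$-comprehension holds precisely when each dilator has a well founded Bachmann-Howard fixed point. In a variant due to Freund and M.~Rathjen~\cite{freund-rathjen} (see also~\cite{fkm}), one builds a term system $\psi D$ with
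\begin{equation*}
\psi D=\{t\in D(\psi D)\,|\,s<t\text{ for all }s\in\supp(t)\},
\end{equation*}
and the principle says that $\psi D$ is well founded for every dilator~$D$.

There is a parallel theory for partial orders. A suitable transformation~$W$ of well partial orders generates a recursive data type $\tw$ with an embeddability relation. For example, finite sequences generate finite ordered trees. The uniform Kruskal theorem states that $\tw$ is a well partial order for each normal $\wpo$-dilator~$W$. It is equivalent to $\Pi^1_1$-comprehension, by work of Freund, Rathjen and A.~Weiermann~\cite{frw} (see~\cite{freund-uftring,uftring} concerning the base theory). Freund and D.~Manca~\cite{freund-manca} have isolated a condition of strong normality, which explains when $W$ induces a normal function on maximal order types. They show that the uniform Kruskal theorem for strongly normal~$W$ is equivalent to $\Pi^1_1$-induction along~$\mathbb N$, which matches a result on normal dilators~\cite{freund-single}. So at this level there is a clear pattern, in which normal fixed points correspond to induction and general ones to comprehension.

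It is natural to ask whether the pattern continues. By iterating the constructions above, one reaches transfinite iterations of $\Pi^1_1$-comprehension~\cite{freund-kruskal-friedman,freund-rathjen}. The next major axiom is $\Pi^1_2$-comprehension, which is a $\Pi^1_4$-statement. Here one expects to quantify over transformations of dilators, which are known as $2$-ptykes (singular: ptyx; see~\cite{girard-ressayre}). In a pilot study on $\Pi^1_4$-statements, Freund~\cite{freund-pilot} has shown that $\Pi^1_2$-induction along~$\mathbb N$ is equivalent to the existence of fixed points for normal $2$-ptykes. As far as we know, the corresponding characterization of $\Pi^1_2$-comprehension has not been found, although this axiom has equivalents of other kinds, in topology~\cite{mummert-simpson} and in the form of the minimal bad array lemma~\cite{fps}. One obstacle is that the cited results on $\Pi^1_1$-comprehension rest on ordinal analysis, which becomes extremely complex at the next level (see~\cite{rathjen-pi12}).

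An example will indicate our approach. For a linear order $X$ of variables, let $\Lambda(X)$ be the set of $\lambda$-terms with free variables from~$X$, up to renaming of bound variables. When we look at the body of an abstraction, we put the variable that has become free on top of~$X$. This yields a decomposition
\begin{equation*}
\Lambda(X)\cong X\sqcup\big(\Lambda(X)\times\Lambda(X)\big)\sqcup\Lambda(X+1),
\end{equation*}
which is familiar from the theory of abstract syntax~\cite{bird-paterson,fpt}. Embeddability can be defined as for trees. Variables are compared in $X$, applications componentwise, and abstractions via their bodies. In addition, a term lies below $t$ if it lies below an immediate subterm of~$t$, where the comparison takes place in $\Lambda(X+1)$ when $t$ is an abstraction. Note that the right side of the decomposition is not built from the single order $\Lambda(X)$ but from the functor $Y\mapsto\Lambda(X+Y)$. We will thus study fixed point equations of the form
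\begin{equation*}
D(X)\cong W\big(D(X+\,\cdot\,),X\big),
\end{equation*}
where $W$ transforms a functor and an order of variables into a partial order. When all orders are linear, such a $W$ is a $2$-ptyx in uncurried form, and one can impose the same condition on subterms as in the definition of $\psi D$ above.

Our first main result is Theorem~\ref{thm:main}. It shows that $\Pi^1_2$-comprehension is equivalent, over $\aca$, to the uniform Kruskal theorem for these data types with binders, and also to the statement that the collapsing fixed point $\psi P$ of any $2$-ptyx $P$ is a dilator. Moreover, the constructions make sense when the variables are supplied by a ptyx of any finite type. This gives a Kruskal theorem and a well ordering principle for each level $n\geq 0$, where $n=0$ is the known case and $n=1$ is the one that we have just described. We prove that both are equivalent to strong $\Sigma^1_{n+1}$-dependent choice. In particular, they have the same $\Pi^1_4$-consequences as $\Pi^1_{n+1}$-comprehension.

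The principles are established by the minimal bad sequence argument of C.~Nash-Williams~\cite{nash-williams}, where we minimize over all extensions of the current supply of variables. For the reversal, we construct an operator that searches for a leftmost path together with a certificate that it is leftmost. If the search fails, the operator preserves well foundedness, but then an ill founded tree can be mapped into its fixed point. Leftmost paths have been connected with minimal bad sequences by A.~Marcone~\cite{marcone} and studied further by H.~Towsner~\cite{towsner-partial}, who has also used ordinal terms with variables in an approach to fragments of $\Pi^1_2$-comprehension~\cite{towsner-polymorphic}. Our argument needs no cut elimination, so that it also yields a short proof for $n=0$ over~$\aca$. We do not claim that it provides an ordinal analysis of the theories in question.

In Section~\ref{sect:induction} we return to strong normality. According to our second main result, Theorem~\ref{thm:induction}, the strongly normal case of the Kruskal theorem of level~$n$ is equivalent to $\Pi^1_{n+1}$-induction along~$\mathbb N$. Hence the pattern that was observed for $\Pi^1_1$-formulas persists throughout the analytical hierarchy.

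\section{Fixed points with bound variables}\label{sect:fixed-points}

This section presents ptykes and their partially ordered relatives in a form that suits reverse mathematics. We then introduce operators on these objects and construct two kinds of fixed point. Throughout the paper, we argue in $\aca$, all structures are countable, and the level $n\geq 0$ is a number of the metatheory.

An infinite sequence $x_0,x_1,\ldots$ in a partial order is bad if $x_i\leq x_j$ holds for no~$i<j$. A well partial order is one without bad sequences. A map between partial orders is a quasi embedding if it reflects the order, which makes it injective. It is an embedding if it preserves the order as well. The following definition proceeds by recursion on~$n$.

\begin{definition}\label{def:system}
There is a single $(-1)$-system $\emptyset$. It has no constructors, it is finite, linear and sound, and its only embedding is the identity. At level $n\geq 0$, the linear $(n-1)$-systems are called contexts. An $n$-system $D$ consists of
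\begin{enumerate}[label=(\roman*)]
\item a set $|D|\subseteq\mathbb N$ of constructors, where each $c\in|D|$ comes with a finite context $a_c$ that is called its arity,
\item for each context $X$, a partial order on the set of instances
\begin{equation*}
D(X)=\{c(e)\,|\,c\in|D|\text{ and }e:a_c\to X\text{ is an embedding}\},
\end{equation*}
\end{enumerate}
such that $D(f):c(e)\mapsto c(f\circ e)$ is an order embedding for each embedding $f$ of contexts. We say that $D$ is finite if $|D|$ is finite, and that it is linear if each $D(X)$ is linear. It is sound if all arities are sound and $D(X)$ is a well partial order for every sound context~$X$. A (quasi) embedding $\nu:D\to E$ is an arity preserving map $|D|\to|E|$ such that $c(e)\mapsto\nu(c)(e)$ is a (quasi) embedding $D(X)\to E(X)$ for each context~$X$.
\end{definition}

A $0$-system is just a partial order. At level $1$ the contexts are the linear orders, and the sound linear $1$-systems are Girard's dilators, given as denotation systems. In general, a sound linear $n$-system is called an $n$-ptyx. Each subset of $|D|$ determines a subsystem of~$D$, and an embedding is an isomorphism onto a subsystem. We identify subsystems with their sets of constructors.

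To see that the definition can be formalized, observe that $c(e)$ and $c'(e')$ are compared in the finite subcontext $\rng(e)\cup\rng(e')$, and that the order axioms involve at most three instances. Up to isomorphism, copies of finitely many given finite contexts can cover a context in finitely many ways only, and these can be listed effectively. This follows by induction on~$n$, as the covered context has a bounded number of constructors with prescribed arities and is thus determined by finitely many comparisons. So finite systems have numerical codes, while arbitrary ones are coded by subsets of~$\mathbb N$. We agree that arities are always chosen with minimal code in their isomorphism class. To be an $n$-system is an arithmetical condition, and to be a sound one is a $\Pi^1_{n+1}$-condition.

The set $|D|$ will be ordered as follows. Constructors with different arities are compared via the codes of these arities. For $a_c=a_{c'}$ we put $c\leq c'$ if $c(\id)\leq c'(\id)$ holds in $D(a_c)$. This order is respected by embeddings, and it is linear when $D$ is. In particular, finite contexts have no non-trivial automorphisms.

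The support of $t=c(e)$ is defined as $\supp(t)=\rng(e)$. Supports are natural in~$X$, and $t$ lies in the range of $D(f)$ when we have $\supp(t)\subseteq\rng(f)$. Conversely, consider a functor from contexts to partial orders and embeddings that has finite supports with these properties. It can be seen as a system, in which the constructors of arity~$a$ are the elements of $D(a)$ with support~$a$. From this viewpoint, a (quasi) embedding of systems is a natural family of (quasi) embeddings that preserve supports. We will use both descriptions.

The sum of a finite or infinite sequence of contexts $X_0,X_1,\ldots$ is formed pointwise, so that $(X_0+X_1+\ldots)(Z)$ is the ordered sum of the $X_i(Z)$. At level $1$ this is the usual sum of linear orders, and at level $0$ it is~$\emptyset$. We regard summands as subcontexts, which means that $D(X)$ is a suborder of $D(X+Y)$. The shift of an $n$-system $D$ by a context $X$ is the $n$-system $D_X$ with
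\begin{equation*}
D_X(Y)=D(X+Y),
\end{equation*}
where the support of $t$ in $D_X(Y)$ is $\supp(t)\cap Y$. Thus a constructor $d$ of $D_X$ is an element of $D(X+a_d)$ with $a_d\subseteq\supp(d)$. Each embedding $f:X\to X'$ induces an embedding $D_f:D_X\to D_{X'}$.

\begin{lemma}[$\aca$]\label{lem:basic}
The following hold at each level:
\begin{enumerate}[label=(\alph*)]
\item A system that has a quasi embedding into a sound system is sound.
\item A finite context is sound if it is covered by sound subcontexts.
\item Finite and infinite sums of sound contexts are sound.
\item If $D$ and $X$ are sound, then $D_X$ is sound and $|D|$ is a well partial order.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) holds because quasi embeddings preserve arities and bad sequences. For~(b), pass from a descending sequence to an infinite subsequence of instances of a single constructor. For~(c), note that a descending sequence eventually stays in one summand. The claim about $D_X$ follows from~(c), as its arities embed into those of~$D$. Finally, $|D|$ is a sum along $\mathbb N$ of suborders of the $D(a)$ with sound~$a$.
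\end{proof}

We can now say what we mean by a data type with binders. For $n=0$, parts~(a) and~(b) of the following recover the normal $\wpo$-dilators of~\cite{frw}, except that we do not require an action on quasi embeddings (cf.~Remark~\ref{rem:conventions}).

\begin{definition}\label{def:operator}
An $n$-operator is a functor $W$ that sends an $n$-system $E$ and a context $X$ to a partial order $W(E,X)$, and that sends pairs of embeddings to embeddings. It comes with natural maps that assign finite sets $\sub(\sigma)\subseteq|E|$ and $\var(\sigma)\subseteq|X|$ to each $\sigma\in W(E,X)$. We demand that $\sigma$ lies in the range of $W(\nu,f)$ whenever we have $\sub(\sigma)\subseteq\rng(\nu)$ and $\var(\sigma)\subseteq\rng(f)$.
\begin{enumerate}[label=(\alph*)]
\item We call $W$ sound if all contexts $\var(\sigma)$ are sound and $W(E,X)$ is a well partial order whenever $E$ and $X$ are sound.
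\item We call $W$ normal if $\sigma\leq\tau$ in $W(E,X)$ entails the following: for each $d\in\sub(\sigma)$ there is a $d'\in\sub(\tau)$ such that $d(e)\leq d'(e')$ holds in $E(Y)$ for some context $Y$ and some embeddings $e$ and $e'$.
\item A linear $n$-operator is defined in the same way as an $n$-operator, except that $E$ ranges over linear systems and all orders $W(E,X)$ are linear. Soundness is defined as in~(a).
\end{enumerate}
\end{definition}

For $n\leq 1$, the condition on $\var(\sigma)$ in~(a) is vacuous. A sound linear $0$-operator is a dilator. A sound linear $1$-operator $P$ transforms each dilator $E$ into a dilator $P(E,\,\cdot\,)$. Up to conventions about unsound arguments, it is thus a $2$-ptyx as studied in~\cite{freund-pilot}.

Operators are coded by their restrictions to finite arguments, as in~\cite{frw}. This means that $\sigma\in W(E,X)$ is represented by $\sub(\sigma)$ and $\var(\sigma)$ together with its preimage in $W(\sub(\sigma),\var(\sigma))$. With this representation, $W$ turns inclusions into inclusions.

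Given an $n$-system $D$, which must be linear if $W$ is, we define another $n$-system $W[D]$ by
\begin{equation*}
W[D](X)=W(D_X,X),
\end{equation*}
where an embedding $f$ of contexts acts as $W(D_f,f)$. The elements $d\in\sub(t)$ are called the subterms of $t\in W[D](X)$. Each of them lies in $D(X+a_d)$, and one should think of $a_d$ as the variables that $t$ binds in~$d$. The support of $t$ consists of its free variables, i.\,e., we set
\begin{equation}\label{eq:support}
\supp(t)=\var(t)\cup\bigcup\{\supp(d)\cap X\,|\,d\in\sub(t)\}.
\end{equation}
If this set lies in $X'\subseteq X$, then $t$ comes from $W(D_{X'},X')$, as required for a system. Note that $D\subseteq D'$ entails $W[D]\subseteq W[D']$, and that $W[\,\cdot\,]$ commutes with unions of increasing sequences. We write $\leq_W$ for the order on $W[D](X)$.

In the following, the height of a constructor is also assigned to its instances. The construction extends the one of initial Kruskal fixed points in~\cite{frw}.

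\begin{proposition}[$\aca$]\label{prop:kruskal-fp}
For each normal $n$-operator $W$ there is an $n$-system $D=\tw$, uniformly computable in~$W$, with the following properties:
\begin{enumerate}[label=(\alph*)]
\item The systems $D$ and $W[D]$ have the same constructors and arities, so that $D(X)$ and $W(D_X,X)$ coincide as sets.
\item There are heights with $\hgt(t)=\max(\{0\}\cup\{\hgt(d)+1\,|\,d\in\sub(t)\})\in\mathbb N$.
\item For all $s,t\in D(X)$ we have
\begin{equation*}
s\leq t\quad\Leftrightarrow\quad s\leq_W t\text{ or }s\leq d\text{ in }D(X+a_d)\text{ for some }d\in\sub(t).
\end{equation*}
\item From $s\leq t$ we get $\hgt(s)\leq\hgt(t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We build systems $D^0\subseteq D^1\subseteq\ldots$, where $D^0$ is empty and $D^{k+1}$ has the same constructors as $W[D^k]$. Given $D^{k-1}\subseteq D^k$, we get $|D^k|\subseteq|D^{k+1}|$. Heights are defined by~(b). The relation on $D^{k+1}(X)$ is defined by~(c), using recursion on $\hgt(t)$ for all $X$ at once, where $\leq_W$ is the order on $W[D^k](X)$. An induction on $\hgt(t)$ shows that this relation is invariant under embeddings of contexts and agrees with the given order on~$D^k$. It is clearly reflexive.

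Next, we establish~(d) by induction on $\hgt(t)$. If $s\leq t$ holds by the second alternative in~(c), we get $\hgt(s)\leq\hgt(d)<\hgt(t)$. If it holds by the first, normality and the induction hypothesis show that each $d\in\sub(s)$ admits a $d'\in\sub(t)$ with $\hgt(d)\leq\hgt(d')$, which suffices. We also learn that $s\leq t\leq s$ can only hold by the first alternative, so that we get antisymmetry.

To derive $r\leq t$ from $r\leq s\leq t$, we use induction on the sum of the three heights. If we have $s\leq d$ for some $d\in\sub(t)$, the induction hypothesis yields $r\leq d$ over $X+a_d$ and hence $r\leq t$. So assume $s\leq_W t$. If we have $r\leq_W s$ as well, we are done. Otherwise we have $r\leq d$ for some $d\in\sub(s)$. Normality yields a $d'\in\sub(t)$ with $d(e)\leq d'(e')$ in some $D^k(X+Y)$. The embedding $\id+e:X+a_d\to X+Y$ fixes $r$, so that we have $r\leq d(e)$. Inductively we get $r\leq d'(e')$, and invariance under $\id+e'$ gives $r\leq d'$. This shows $r\leq t$.

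Let $D$ be the union of the $D^k$. Each step consults $W$ on finite arguments only, and a term is coded in terms of its subterms. So the construction is computable in~$W$. The inductions are arithmetical, because it suffices to consider finite contexts.
\end{proof}

The linear counterpart extends the $1$-fixed points of~\cite{freund-rathjen}.

\begin{proposition}[$\aca$]\label{prop:psi-fp}
For each linear $n$-operator $P$ there is a linear $n$-system $D=\psi P$, uniformly computable in~$P$, that is a subsystem of $P[D]$, has heights as in Proposition~\ref{prop:kruskal-fp}(b), and satisfies
\begin{equation*}
D(X)=\{t\in P[D](X)\,|\,d<t\text{ in }P[D](X+a_d)\text{ for all }d\in\sub(t)\}.
\end{equation*}
\end{proposition}
\begin{proof}
Let $D^0$ be empty. Given $D^k\subseteq P[D^k]$, let $D^{k+1}(X)$ consist of the elements $t\in P[D^k](X)$ such that $d<t$ holds in $P[D^k](X+a_d)$ for all $d\in\sub(t)$. This condition is invariant under embeddings of contexts, so that it defines a subsystem $D^{k+1}\subseteq P[D^k]$. By induction we get $D^k\subseteq D^{k+1}$ and hence $D^{k+1}\subseteq P[D^{k+1}]$. The union of the $D^k$ is as required, and it is computable for the same reason as before.
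\end{proof}

\begin{example}
For $n=1$, let $W(E,X)$ be the disjoint union of $X$, the product order $E(\emptyset)\times E(\emptyset)$ and the order $E(1)$, where different summands are incomparable. We put $\var(x)=\{x\}$ for $x\in X$ and $\var(\sigma)=\emptyset$ otherwise, while $\sub(\sigma)$ collects the constructors of $E$ that occur in~$\sigma$. This operator is sound and normal. The order $\tw(X)$ is the order $\Lambda(X)$ from the introduction, and $\tw(\emptyset)$ consists of the closed $\lambda$-terms. Finite sequences in $\bigcup_k E(k)$ lead to nodes with any number of successors and binders, when the entries are compared for equal~$k$ and the numbers $k$ are bounded. In general, an operator may compare its subterms under arbitrary instantiations of their bound variables.
\end{example}

\section{Comprehension and the uniform Kruskal theorem}\label{sect:comprehension}

We now determine the strength of the assertion that the two fixed point constructions preserve soundness. Let us recall that strong $\Sigma^1_m$-dependent choice is the scheme
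\begin{equation*}
\exists Z\,\forall k\,\forall U\,\big(\eta(k,Z_{<k},U)\to\eta(k,Z_{<k},Z_k)\big).
\end{equation*}
Here $\eta$ is a $\Sigma^1_m$-formula with parameters, $Z$ codes a sequence of sets $Z_k$, and $Z_{<k}$ is the set of pairs $\langle i,j\rangle$ with $j<k$ and $i\in Z_j$. The following facts are proved in Sections~VII.6 and~VII.7 of~\cite{simpson09}.

\begin{theorem}\label{thm:simpson}
For each $m\geq 1$, the following hold over $\aca$:
\begin{enumerate}[label=(\alph*)]
\item Strong $\Sigma^1_m$-dependent choice is equivalent to the statement that each set lies in a countable coded $\beta_m$-model, i.\,e., in a countable coded $\omega$-model for which $\Sigma^1_m$-formulas with parameters from the model are absolute.
\item It implies $\Pi^1_m$-comprehension, and the converse holds for $m\leq 2$.
\item It has the same $\Pi^1_4$-consequences as $\Pi^1_m$-comprehension.
\end{enumerate}
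\end{theorem}

We begin with the forward direction of our equivalence.

\begin{proposition}[$\aca$]\label{prop:upper}
Assume strong $\Sigma^1_{n+1}$-dependent choice. Then $\tw$ is sound for every sound and normal $n$-operator~$W$, and $\psi W$ is sound for every sound linear $n$-operator~$W$.
\end{proposition}
\begin{proof}
Let $D$ be $\tw$ or $\psi W$. In both cases, $D(X)$ is a subset of $W(D_X,X)$ and the following hold for $s,t\in D(X)$:
\begin{enumerate}
\item If we have $s\leq_W t$, then we have $s\leq t$.
\item If $s\leq d$ holds in $D(X+a_d)$ for some $d\in\sub(t)$, then we have $s\leq t$.
\end{enumerate}
In view of~\eqref{eq:support} and Lemma~\ref{lem:basic}(a,b), all arities of $D$ are sound by induction on heights. This induction is available by Theorem~\ref{thm:simpson}(b).

Call a pair $(X,\vec t\,)$ extendible if $X$ is a sound context and $\vec t$ is a finite sequence in $D(X)$ that is an initial segment of a bad sequence in $D(X+Y)$, for some sound context~$Y$. This is a $\Sigma^1_{n+1}$-condition. Assume that $D$ is not sound, so that $(\emptyset,\langle\rangle)$ is extendible. We choose sound contexts $X_i$ and terms $t_i\in D(X_0+\ldots+X_i)$ such that
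\begin{equation*}
(X_0+\ldots+X_i,\langle t_0,\ldots,t_i\rangle)
\end{equation*}
is extendible and $\hgt(t_i)$ is as small as possible, given the previous choices. Here the minimum is taken over all possible $X_i$ as well as all possible~$t_i$. There is at least one candidate, since we can take $X_i$ to be the context $Y$ that witnesses extendibility at the previous stage. To justify the choices, fix a countable coded $\beta_{n+1}$-model $\mathcal M$ that contains~$D$. When the previous contexts lie in~$\mathcal M$, the existence of a candidate with given height is absolute, and any height that is realized is realized in~$\mathcal M$. We can thus take the first candidate of minimal height in an enumeration of $\mathcal M\times\mathbb N$. This is a recursion on numbers that is arithmetical in the code of~$\mathcal M$.

The context $X=X_0+X_1+\ldots$ is sound, and $t_0,t_1,\ldots$ is bad in $D(X)$. Let $E\subseteq D_X$ be the subsystem with constructors $\bigcup_i\sub(t_i)$. We claim that $E$ is sound. Its arities are sound, since they embed into arities of~$D$. Suppose that $d_0(e_0),d_1(e_1),\ldots$ is bad in $E(Y)\subseteq D(X+Y)$ for a sound context~$Y$. Pick indices $i(j)$ with $d_j\in\sub(t_{i(j)})$. After passing to a tail, we may assume that $i=i(0)$ is the smallest of these indices. Then
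\begin{equation*}
t_0,\ldots,t_{i-1},d_0(e_0),d_1(e_1),\ldots
\end{equation*}
is bad in $D(X+Y)$. Indeed, from $t_k\leq d_j(e_j)$ with $k<i$ we would get $t_k\leq d_j$ in $D(X+a_{d_j})$, and hence $t_k\leq t_{i(j)}$ by~(2). It follows that the sound context $(X_i+X_{i+1}+\ldots)+Y$ and the term $d_0(e_0)$ were a candidate at stage~$i$. As we have $\hgt(d_0(e_0))<\hgt(t_i)$, this contradicts minimality.

Now that $E$ is sound, $W(E,X)$ is a well partial order. It contains all the terms~$t_i$. So we find $i<j$ with $t_i\leq_W t_j$, which is impossible by~(1).
\end{proof}

The rest of this section is devoted to the reversal. Consider a tree of finite sequences, and assume that the entries that can follow any given node are partially ordered. We say that $s$ lies to the left of $t$ if there is an $i$ with $s\res i=t\res i$ and $s(i)<t(i)$. The same terminology applies to paths, which are always infinite. In the Kleene-Brouwer order, $s\leq t$ holds if $s$ extends $t$ or lies to the left of it. This is a partial order, which is linear when the entries are linearly ordered.

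\begin{lemma}[$\aca$]\label{lem:KB}
Assume that the entries that can follow each node form a well partial order. Then the Kleene-Brouwer order is a well partial order precisely if the tree has no path.
\end{lemma}
\begin{proof}
The initial segments of a path form a descending sequence. Conversely, the initial segments of the members of a bad sequence $s_0,s_1,\ldots$ form an infinite subtree. By K\H{o}nig's lemma, it suffices to show that this subtree is finitely branching. If not, we find a node~$u$, distinct entries $x_k$ and indices $i_0<i_1<\ldots$ such that $s_{i_k}$ extends $u^\frown x_k$. For some $k<l$ we have $x_k<x_l$ and hence $s_{i_k}<s_{i_l}$.
\end{proof}

In particular, finite lexicographic powers of well partial orders are well partial orders. By a letter over a context~$X$, we mean a finite tuple with entries in the ordered sum $\mathbb N+|X|$. Letters are compared first by length and then lexicographically. They are well ordered when $X$ is sound, by Lemma~\ref{lem:basic}(d). Embeddings of contexts act on letters and on sequences of letters in the obvious way.

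\begin{definition}
An $n$-tree $T$ assigns to each context $X$ a tree $T(X)$ of finite sequences of letters over~$X$, such that $t\in T(X)$ is equivalent to $f(t)\in T(Y)$ for any embedding $f:X\to Y$. The support of a node consists of the elements of $|X|$ that occur in it. We demand that all supports are sound.
\end{definition}

With the Kleene-Brouwer order, each $n$-tree $T$ is a linear $n$-system. By Lemma~\ref{lem:KB}, it is sound precisely if $T(X)$ has no path for any sound~$X$. Also, each finite subsystem of $T$ is sound, since its nodes have bounded length. A constructor of $T$ is coded by its arity and the corresponding node. We write $\#t$ for the code of the constructor of which $t$ is an instance, and we may assume $\len(t)\leq\#t$. Let $T[l]$ be the finite subsystem of the constructors with code below~$l$.

The next lemma is a version of the known completeness of ptykes for the analytical hierarchy (see~\cite{girard-ressayre}). We include a proof because we need the stated continuity.

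\begin{lemma}[$\aca$]\label{lem:representation}
For each $\Sigma^1_{n+1}$-formula $\varphi(k,Z)$ there are $n$-trees $T_k^Z$, given uniformly in $k$ and $Z$, such that $\varphi(k,Z)$ holds precisely if $T^Z_k(X)$ has a path for some sound context~$X$. Whether a node of length $l$ lies in $T_k^Z(X)$ depends on $Z$ only via $Z\cap l$.
\end{lemma}
\begin{proof}
We use induction on $n$ in the metatheory. For $n=0$ the claim is Kleene's normal form theorem (see Section~V.1 of~\cite{simpson09}). For $n>0$, write $\varphi(k,Z)$ as $\exists U\neg\chi(k,Z\oplus U)$ with a $\Sigma^1_n$-formula~$\chi$. The induction hypothesis gives $(n-1)$-trees $S^{Z\oplus U}_k$, which are contexts at level~$n$, such that $\varphi(k,Z)$ holds precisely if $S_k^{Z\oplus U}$ is sound for some~$U$. Note that $S_k^{Z\oplus U}[i]$ depends only on $Z\cap i$ and $U\cap i$.

We declare that a node of length $l$ in $T_k^Z(X)$ describes a set $U\subseteq l$ and embeddings $h_i:S_k^{Z\oplus U}[i]\to X$ for $i<l$ that extend each other. Its letter at position $i$ consists of the bit that decides $i\in U$, followed by the list of values of~$h_i$. The support of the node is isomorphic to a finite subsystem of an $(n-1)$-tree and hence sound. Paths of $T_k^Z(X)$ correspond to sets $U$ together with embeddings $S_k^{Z\oplus U}\to X$. By Lemma~\ref{lem:basic}(a), such a path exists for a sound $X$ precisely if some $S_k^{Z\oplus U}$ is sound.
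\end{proof}

Let $T$ be an $n$-tree and $X$ a sound context. We call a path $p$ of $T(X)$ stably leftmost if there is no sound context $Y$ such that $T(X+Y)$ has a path to the left of~$p$. For $n=0$ this is just a leftmost path, and the following is then a familiar argument.

\begin{lemma}[$\aca$]\label{lem:leftmost}
Assume that each $n$-tree $T$ with a path in $T(\emptyset)$ has a stably leftmost path over some sound context. Then strong $\Sigma^1_{n+1}$-dependent choice holds.
\end{lemma}
\begin{proof}
Given a $\Sigma^1_{n+1}$-formula $\eta(k,V,U)$, take $n$-trees $S_k^{V\oplus U}$ as in the previous lemma. We define an $n$-tree $T$ such that a path of $T(X)$ describes bits $b_k\in\{0,1\}$, sets $Z_k$ and, for each $k$ with $b_k=0$, a path $p_k$ of $S_k^{Z_{<k}\oplus Z_k}(X)$. The letter at position $2l$ is $\langle b_l\rangle$. The letter at position $2l+1$ lists the sets $Z_k\cap l$ for $k\leq l$ and the nodes $p_k\res l$ for $k\leq l$ with $b_k=0$, where numerical entries indicate how the list is divided. A finite sequence of such letters lies in $T(X)$ if its data are coherent and the listed nodes lie in their respective trees. This is determined by the sequence itself, due to the continuity in Lemma~\ref{lem:representation}. Supports are sound by Lemma~\ref{lem:basic}(b).

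We get a path of $T(\emptyset)$ by setting $b_k=1$ and $Z_k=\emptyset$ for all~$k$. So there is a sound $X$ with a stably leftmost path $p$ of $T(X)$. Let $b_k$ and $Z_k$ be the data that $p$ describes. If we have $b_k=0$, then $p_k$ witnesses $\eta(k,Z_{<k},Z_k)$. It remains to show that $b_k=1$ excludes $\eta(k,Z_{<k},U)$ for all~$U$. Otherwise, there is a sound $Y$ and a path $q$ of $S_k^{Z_{<k}\oplus U}(Y)$. We obtain a path of $T(X+Y)$ by keeping the data with index below~$k$, using $0$, $U$ and $q$ at index~$k$, and using the bit $1$ and the empty set at all larger indices. It agrees with $p$ below position $2k$ and is smaller at this position, which contradicts the choice of~$p$.
\end{proof}

As a last preparation, we show how an operator can be made normal. For constructors of an $n$-system~$E$, write $d\preceq d'$ if we have $d=d'$ or if $d(\iota)\leq d'(\iota')$ holds in $E(a_d+a_{d'})$, where $\iota$ and $\iota'$ are the inclusions of the two summands. By considering sums of three arities, one sees that $\preceq$ is transitive. Given an $n$-operator~$V$, let $V^\circ$ have the same elements and supports, but declare that $\sigma\leq\tau$ holds in $V^\circ(E,X)$ if it holds in $V(E,X)$ and each $d\in\sub(\sigma)$ admits a $d'\in\sub(\tau)$ with $d\preceq d'$.

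\begin{lemma}[$\aca$]\label{lem:normalize}
We have that $V^\circ$ is a normal $n$-operator. It is sound when $V$ is.
\end{lemma}
\begin{proof}
The first claim holds since $\preceq$ is a quasi order that is preserved and reflected by embeddings. Now let $E$ be sound. Any sequence of constructors $d_i$ gives a sequence of instances over the sound context $a_{d_0}+a_{d_1}+\ldots$, where $d_i$ is instantiated in the $i$-th summand. We thus find $i<j$ with $d_i\preceq d_j$. By Higman's lemma, the finite subsets of $|E|$ are well quasi ordered under domination with respect to~$\preceq$. By Ramsey's theorem, the intersection of two well quasi orders is one as well. Both theorems are provable in $\aca$ (see~\cite{simpson09}).
\end{proof}

We come to the central construction.

\begin{proposition}[$\aca$]\label{prop:reversal}
Let $T$ be an $n$-tree without a stably leftmost path over any sound context. Then there are a sound and normal $n$-operator $W$ and a sound linear $n$-operator $P$ with quasi embeddings $T\to\tw$ and $T\to\psi P$.
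\end{proposition}
\begin{proof}
For a node $t\in T(X)$, let $L(t)$ be the subsystem of $T_X$ that consists of the constructors $u\in T(X+a_u)$ such that
\begin{equation*}
u\text{ lies to the left of }t,\qquad\supp(u)\cap X\subseteq\supp(t),\qquad\#u<\len(t).
\end{equation*}
This subsystem is finite. Indeed, $u$ is an instance of one of finitely many constructors of~$T$, whose arity contains a copy of $a_u$ and is mapped into $\supp(t)+a_u$. We have $L(t\res i)\subseteq L(t)$. For an embedding $f$ of contexts, $T_f$ restricts to an isomorphism $L(t)\cong L(f(t))$.

First, we define an $n$-operator~$V$. Let $V(E,X)$ consist of the pairs $(t,h)$ of a node $t\in T(X)$ and a quasi embedding $h:L(t)\to E$. We put $\var(t,h)=\supp(t)$ and $\sub(t,h)=\rng(h)$. Embeddings of $E$ act by composition, and those of $X$ act via the isomorphisms above. For $l=\len(t)$, we identify $(t,h)$ with the sequence
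\begin{equation*}
\langle t(0),h_1,t(1),h_2,\ldots,t(l-1),h_l\rangle\quad\text{with}\quad h_i=h\res L(t\res i).
\end{equation*}
The maps that can follow a given initial segment have the same finite domain, which is linearly ordered as a subset of $|T_X|$. We compare them lexicographically, with respect to the order on~$|E|$. Now $V(E,X)$ carries the Kleene-Brouwer order, as a subset of the tree of initial segments. All of this is invariant under embeddings, so that $V$ is an operator. When $E$ is linear, so is $V(E,X)$.

Secondly, we show that $V$ is sound. The condition on $\var$ holds because $T$ is an $n$-tree. Consider sound $E$ and~$X$. By Lemmas~\ref{lem:basic}(d) and~\ref{lem:KB}, we need only exclude that the tree of initial segments has a path. Such a path would give a path $p$ of $T(X)$ and a quasi embedding
\begin{equation*}
h:L\to E\quad\text{with}\quad L=\textstyle\bigcup_l L(p\res l)\subseteq T_X.
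\end{equation*}
Let $X'\subseteq X$ be the union of the supports of the nodes $p\res l$. Then $X'$ is sound and $p$ is a path of $T(X')$. As it is not stably leftmost, there is a sound $Y$ and a path $q$ of $T(X'+Y)$ to the left of~$p$. Consider an $i$ that is so large that $q\res i$ lies to the left of~$p$. Write $q\res i=u(e)$ for a constructor $u$ of $T_X$ and an embedding $e:a_u\to Y$. As $\supp(u)\cap X$ is a finite subset of~$X'$, the three conditions for $u\in L(p\res l)$ hold when $l$ is large. So almost all nodes $q\res i$ lie in $L(Y)$. They form a descending sequence, which $h$ maps to a bad sequence in $E(Y)$. This contradicts the soundness of~$E$.

Let $W$ be $V^\circ$, and let $P$ be the restriction of $V$ to linear systems. Both are sound, and $W$ is normal. We write $D$ for $\tw$ or $\psi P$. By recursion on~$m$, we define compatible quasi embeddings $r:T[m]\to D$ such that all $t\in T[m](X)$ satisfy
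\begin{equation}\label{eq:r}
r(t)=(t,r\res L(t))\in V(D_X,X).
\end{equation}
Here $r$ acts on $L(t)$ via the quasi embedding $T[m]_X\to D_X$ that it induces.

Assume that $r$ is given on $T[m]$, and consider $t\in T[m+1](X)$. For $u\in L(t)$ we have $\#u<\len(t)\leq\#t\leq m$. Hence $L(t)$ is contained in $T[m]_X$, and~\eqref{eq:r} defines an element $r(t)$ of $V[D](X)$. This assignment commutes with embeddings of contexts. It also preserves supports, by~\eqref{eq:support} and the second condition on $L(t)$. In the sequence that represents $r(t)$, the entry $h_i=r\res L(t\res i)$ is determined by the preceding letters of~$t$. So the sequences $r(s)$ and $r(t)$ agree for as long as $s$ and $t$ do. For all $s,t\in T[m+1](X)$ we thus have
\begin{equation}\label{eq:r-order}
r(s)\leq r(t)\text{ in }V[D](X)\quad\Leftrightarrow\quad s\leq t\text{ in }T(X).
\end{equation}
The subterms of $r(t)$ are the $r(u)$ with $u\in L(t)$, and each such $u$ satisfies $u<t$ in $T(X+a_u)$.

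For $D=\psi P$, we apply~\eqref{eq:r-order} over $X+a_u$ to get $r(u)<r(t)$. Proposition~\ref{prop:psi-fp} yields $r(t)\in D(X)$, and $r$ is an embedding by~\eqref{eq:r-order}. For $D=\tw$, we have $r(t)\in D(X)$ by Proposition~\ref{prop:kruskal-fp}(a). We show that $r(s)\leq r(t)$ in $D(X)$ entails $s\leq t$, by induction on $\#t$ for all $X$ and all $s\in T[m+1](X)$. If we have $r(s)\leq_W r(t)$, the inequality holds in $V[D](X)$ as well, and~\eqref{eq:r-order} applies. Otherwise we have $r(s)\leq r(u)$ in $D(X+a_u)$ for some $u\in L(t)$. The induction hypothesis yields $s\leq u<t$ in $T(X+a_u)$, so that $s\leq t$ holds in $T(X)$.

This completes the recursion step. The recursion is computable in~$T$ and the induction hypothesis is arithmetical, so that the union $r:T\to D$ exists in $\aca$.
\end{proof}

Our first main result is now a matter of putting the pieces together.

\begin{theorem}\label{thm:main}
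For each $n\geq 0$, the following are equivalent over $\aca$:
\begin{enumerate}[label=(\roman*)]
\item Strong $\Sigma^1_{n+1}$-dependent choice holds.
\item For every sound and normal $n$-operator $W$, the system $\tw$ is sound.
\item For every sound and normal $n$-operator $W$, the order $\tw(\emptyset)$ of closed terms is a well partial order.
\item For every sound linear $n$-operator $P$, the system $\psi P$ is an $n$-ptyx.
\item For every sound linear $n$-operator $P$, the order $\psi P(\emptyset)$ is well founded.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:upper} shows that (i) implies (ii) and~(iv). These imply (iii) and~(v), respectively, as the empty context is sound. Now assume that (i) fails. By Lemma~\ref{lem:leftmost} there is an $n$-tree $T$ that has a path over $\emptyset$ but no stably leftmost path. The quasi embeddings from Proposition~\ref{prop:reversal} send the initial segments of this path to bad sequences in $\tw(\emptyset)$ and $\psi P(\emptyset)$. So both (iii) and~(v) fail.
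\end{proof}

In view of Theorem~\ref{thm:simpson}, we obtain the characterizations that were announced in the introduction.

\begin{corollary}
(a) The following are equivalent over $\aca$:
\begin{enumerate}[label=(\roman*)]
\item The principle of $\Pi^1_2$-comprehension holds.
\item If $W$ is a sound and normal $1$-operator, then $\tw(X)$ is a well partial order for each well order~$X$.
\item If $P$ is a $2$-ptyx, i.\,e., a sound linear $1$-operator, then $\psi P$ is a dilator.
\end{enumerate}
(b) Over $\aca$, each of the statements in Theorem~\ref{thm:main} has the same $\Pi^1_4$-consequences as $\Pi^1_{n+1}$-comprehension. The collection of these statements for all $n$ has the same $\Pi^1_4$-consequences as full second order arithmetic.
\end{corollary}

For $n\geq 2$, one cannot replace statement~(i) of Theorem~\ref{thm:main} by a comprehension principle. Indeed, dependent choice for $\Pi^1_2$-formulas is unprovable in full second order arithmetic, even with the axiom scheme of countable choice~\cite{fgk}. So the same is true of the Kruskal theorem of level~$2$.

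\begin{remark}\label{rem:conventions}
In~\cite{frw,freund-manca}, a $\wpo$-dilator must also send quasi embeddings to quasi embeddings. Theorem~\ref{thm:main} remains valid when one imposes the corresponding condition on the first argument of~$W$. This is because the operator in Proposition~\ref{prop:reversal} satisfies it: a quasi embedding $\nu:E\to E'$ acts by $(t,h)\mapsto(t,\nu\circ h)$, which reflects the order since $\nu$ is injective and reflects both $\preceq$ and the order on constructors.
\end{remark}

\section{Strong normality and induction}\label{sect:induction}

Here we extend the theorem of Freund and Manca~\cite{freund-manca} on strongly normal $\wpo$-dilators to all levels. For constructors of an $n$-system $E$, let us write $d\ll d'$ if $d(e)<d'(e')$ holds in $E(Y)$ for all contexts $Y$ and all embeddings $e$ and~$e'$. For $n=0$, the following is the form of strong normality that is suggested in~\cite{freund-manca} for dilators that need not be Aczel-normal.

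\begin{definition}\label{def:strongly-normal}
A normal $n$-operator $W$ is strongly normal if all $\sigma,\tau\in W(E,X)$ satisfy
\begin{equation*}
\text{there is a }d'\in\sub(\tau)\text{ with }d\ll d'\text{ for all }d\in\sub(\sigma)\quad\Rightarrow\quad\sigma<\tau.
\end{equation*}
\end{definition}

As in~\cite{freund-manca}, the point of this condition is that it stratifies the fixed point.

\begin{lemma}[$\aca$]\label{lem:height}
If $W$ is strongly normal, then $\hgt(s)<\hgt(t)$ entails $s<t$ in each order $\tw(X)$.
\end{lemma}
\begin{proof}
We use induction on $\hgt(t)$, for all $X$ at once. Pick a $d'\in\sub(t)$ with $\hgt(d')=\hgt(t)-1$. Each $d\in\sub(s)$ has smaller height than~$d'$. The induction hypothesis over the contexts $X+Y$ yields $d\ll d'$ in $(\tw)_X$. We get $s<_W t$ and hence $s<t$.
\end{proof}

We also adapt a construction from~\cite{freund-manca} that enforces strong normality. Given an $n$-operator~$V$, let $V^*$ have the same elements and supports. We declare that $\sigma\leq\tau$ holds in $V^*(E,X)$ if it holds in $V^\circ(E,X)$ or if the premise of the implication in Definition~\ref{def:strongly-normal} is satisfied. In the latter case we write $\sigma\ll\tau$.

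\begin{lemma}[$\aca$]\label{lem:star}
We have that $V^*$ is a strongly normal $n$-operator. It is sound when $V$ is.
\end{lemma}
\begin{proof}
Clearly $d\ll d'$ entails $d\preceq d'$. Also, each of $d\preceq d'\ll d''$ and $d\ll d'\preceq d''$ entails $d\ll d''$. To see this for instances of $d$ and $d''$ over~$Y$, insert an instance of $d'$ over $Y+a_{d'}$ or $a_{d'}+Y$, respectively. Now $\sigma\leq\tau$ in $V^*(E,X)$ always implies that $\sub(\sigma)$ is dominated by $\sub(\tau)$ with respect to~$\preceq$, which gives normality. It follows that each of $\rho\leq\sigma\ll\tau$ and $\rho\ll\sigma\leq\tau$ entails $\rho\ll\tau$. We can infer transitivity. Since $\sigma\ll\sigma$ is impossible, we also get antisymmetry and strong normality. The relation $\ll$ is preserved and reflected by embeddings. Finally, soundness is inherited from~$V^\circ$, as we have only added inequalities.
\end{proof}

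We conclude with our second main result. For $n=1$, it is a counterpart for partial orders to the theorem on normal $2$-ptykes in~\cite{freund-pilot}.

\begin{theorem}\label{thm:induction}
For each $n\geq 0$, the following are equivalent over $\aca$:
\begin{enumerate}[label=(\roman*)]
\item Induction along $\mathbb N$ holds for $\Pi^1_{n+1}$-formulas.
\item For every sound and strongly normal $n$-operator $W$, the system $\tw$ is sound.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume~(i), and consider the stages $D^k$ of $D=\tw$ from the proof of Proposition~\ref{prop:kruskal-fp}. Here $D^k$ consists of the terms of height below~$k$. If $D^k$ is sound, so is $W[D^k]$, by Lemma~\ref{lem:basic} and~\eqref{eq:support}. The same then holds for $D^{k+1}$, which has the same constructors and more inequalities. By~(i), all $D^k$ are sound. Lemma~\ref{lem:height} shows that heights cannot increase along a bad sequence in $D(X)$, so that any such sequence lies in some $D^k(X)$. Hence $D$ is sound.

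Now assume~(ii), and let $\varphi$ be a $\Pi^1_{n+1}$-formula such that we have $\varphi(0)$ as well as $\varphi(k)\to\varphi(k+1)$ for all~$k$. By Lemma~\ref{lem:representation}, we find $n$-trees $S_k$ such that $S_k$ is sound precisely if $\varphi(k)$ holds. We may assume that they contain the root~$\langle\rangle$. Let $R_{k+1}^l$ be the finite subsystem of $S_k$ that consists of $S_k[l]$ and the root, and let $R_0^l$ be empty. We define $V(E,X)$ as the set of triples $(k,t,h)$ with $t\in S_k(X)$ and a quasi embedding $h:R_k^l\to E$, where $l=\len(t)$. Such a triple is identified with the sequence
\begin{equation*}
\langle k,h_0,t(0),h_1,\ldots,t(l-1),h_l\rangle\quad\text{with}\quad h_i=h\res R_k^i.
\end{equation*}
The order and the supports are defined as in the proof of Proposition~\ref{prop:reversal}. For sound $E$ and~$X$, a path through these sequences would yield a path of some $S_k(X)$, so that $\varphi(k)$ would fail. This forces $k>0$. But the path would also yield a quasi embedding $S_{k-1}\to E$, which entails $\varphi(k-1)$ and hence $\varphi(k)$. So $V$ is sound. By Lemma~\ref{lem:star} and~(ii), the same holds for $D=\tw$ with $W=V^*$.

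It remains to construct quasi embeddings $r_k:S_k\to D$, as we then get $\varphi(k)$ for all~$k$. We regard $D$ as a subsystem of $D_X$, via the inclusions $Y\subseteq X+Y$. For $t\in S_k(X)$, we set
\begin{equation*}
r_k(t)=\big(k,t,r_{k-1}\res R_k^{\len(t)}\big),
\end{equation*}
where the last component is empty for $k=0$. This computable recursion yields natural maps that preserve supports. By induction on~$k$, we show that $r_k$ is a quasi embedding whose values have height~$k$. The claim about heights holds since $R_k^l$ is non-empty for $k>0$. Assume $r_k(s)\leq r_k(t)$. By Proposition~\ref{prop:kruskal-fp}(d), the term $r_k(s)$ cannot lie below a subterm of $r_k(t)$, so that we have $r_k(s)\leq_W r_k(t)$. We cannot have $r_k(s)\ll r_k(t)$. For $k=0$, this is because $r_k(t)$ has no subterms. For $k>0$, it would give $r_{k-1}(\langle\rangle)<r_{k-1}(u)$ and hence $\langle\rangle<u$ for some node~$u$, whereas the root is maximal in the Kleene-Brouwer order. So the inequality holds in $V(D_X,X)$. As the entries $h_i$ of $r_k(s)$ and $r_k(t)$ coincide, we obtain $s\leq t$.
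\end{proof}

\begin{thebibliography}{99}

\bibitem{bird-paterson}
R.~Bird and R.~Paterson, \emph{de Bruijn notation as a nested datatype}, Journal of Functional Programming \textbf{9} (1999), 77--91.

\bibitem{fpt}
M.~Fiore, G.~Plotkin and D.~Turi, \emph{Abstract syntax and variable binding}, 14th Symposium on Logic in Computer Science, IEEE, 1999, 193--202.

\bibitem{freund-equivalence}
A.~Freund, \emph{$\Pi^1_1$-comprehension as a well-ordering principle}, Advances in Mathematics \textbf{355} (2019), article 106767.

\bibitem{freund-computable}
A.~Freund, \emph{Computable aspects of the Bachmann-Howard principle}, Journal of Mathematical Logic \textbf{20} (2020), article 2050006.

\bibitem{freund-single}
A.~Freund, \emph{How strong are single fixed points of normal functions?}, Journal of Symbolic Logic \textbf{85} (2020), 709--732.

\bibitem{freund-pilot}
A.~Freund, \emph{Well ordering principles and $\Pi^1_4$-statements: a pilot study}, Journal of Symbolic Logic \textbf{86} (2021), 709--745.

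\bibitem{freund-kruskal-friedman}
A.~Freund, \emph{Reverse mathematics of a uniform Kruskal-Friedman theorem}, arXiv:2112.08727.

\bibitem{fkm}
A.~Freund, K.~W.~Kowalik and D.~Manca, \emph{Fra\"iss\'e's conjecture, partial impredicativity and well-ordering principles, part II}, arXiv:2609.12581.

\bibitem{freund-manca}
A.~Freund and D.~Manca, \emph{Normal functions and maximal order types}, arXiv:2209.11568.

\bibitem{fps}
A.~Freund, F.~Pakhomov and G.~Sold\`a, \emph{The logical strength of minimal bad arrays}, Proceedings of the American Mathematical Society \textbf{152} (2024).

\bibitem{freund-rathjen}
A.~Freund and M.~Rathjen, \emph{Well ordering principles for iterated $\Pi^1_1$-comprehension}, Selecta Mathematica \textbf{29} (2023), article 76.

\bibitem{frw}
A.~Freund, M.~Rathjen and A.~Weiermann, \emph{Minimal bad sequences are necessary for a uniform Kruskal theorem}, Advances in Mathematics \textbf{400} (2022), article 108265.

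\bibitem{freund-uftring}
A.~Freund and P.~Uftring, \emph{The uniform Kruskal theorem: between finite combinatorics and strong set existence}, arXiv:2208.00209.

\bibitem{fgk}
S.-D.~Friedman, V.~Gitman and V.~Kanovei, \emph{A model of second-order arithmetic satisfying AC but not DC}, Journal of Mathematical Logic \textbf{19} (2019), article 1850013.

\bibitem{girard-pi2}
J.-Y.~Girard, \emph{$\Pi^1_2$-logic, part 1: Dilators}, Annals of Mathematical Logic \textbf{21} (1981), 75--219.

\bibitem{girard87}
J.-Y.~Girard, \emph{Proof theory and logical complexity, volume 1}, Bibliopolis, Naples, 1987.

\bibitem{girard-ressayre}
J.-Y.~Girard and J.-P.~Ressayre, \emph{\'El\'ements de logique $\Pi^1_n$}, Recursion theory, Proceedings of Symposia in Pure Mathematics, vol.~42, American Mathematical Society, 1985, 389--445.

\bibitem{marcone}
A.~Marcone, \emph{On the logical strength of Nash-Williams' theorem on transfinite sequences}, Logic: from foundations to applications, Oxford University Press, 1996, 327--351.

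\bibitem{marcone-montalban}
A.~Marcone and A.~Montalb\'an, \emph{The Veblen functions for computability theorists}, Journal of Symbolic Logic \textbf{76} (2011), 575--602.

\bibitem{mummert-simpson}
C.~Mummert and S.~G.~Simpson, \emph{Reverse mathematics and $\Pi^1_2$ comprehension}, Bulletin of Symbolic Logic \textbf{11} (2005), 526--533.

\bibitem{nash-williams}
C.~St.~J.~A.~Nash-Williams, \emph{On well-quasi-ordering finite trees}, Proceedings of the Cambridge Philosophical Society \textbf{59} (1963), 833--835.

\bibitem{rathjen-pi12}
M.~Rathjen, \emph{An ordinal analysis of parameter free $\Pi^1_2$-comprehension}, Archive for Mathematical Logic \textbf{44} (2005), 263--362.

\bibitem{simpson09}
S.~G.~Simpson, \emph{Subsystems of second order arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{towsner-partial}
H.~Towsner, \emph{Partial impredicativity in reverse mathematics}, Journal of Symbolic Logic \textbf{78} (2013), 459--488.

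\bibitem{towsner-polymorphic}
H.~Towsner, \emph{Polymorphic ordinal notations}, preprint, 2025.

\bibitem{uftring}
P.~Uftring, \emph{The uniform Kruskal theorem over $\mathsf{RCA}_0$}, arXiv:2502.03978.

\end{thebibliography}

\end{document}
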